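\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[prop]{Problem}
\newtheorem{rema}[prop]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bs}{\backslash}

\begin{document}
\title[Primary projections]{Primary projections on compact nilmanifolds and solvmanifolds}
\author{Claude}
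\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E27; 22E40; 43A85; 43A05}
\keywords{Idempotent measures; nilmanifolds; solvmanifolds; flat orbits}

\begin{abstract}
We show that a primary projection on a compact quotient of a completely solvable Lie group preserves continuity exactly when its coadjoint orbit is flat. For nilmanifolds we prove the analogue of Cohen's idempotent theorem, and we show that a non-flat orbit gives a projection which is unbounded on $L^q$ for large finite $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Cohen's idempotent theorem \cite{Co} describes the sets of frequencies which can be cut out of a Fourier series without destroying continuity. For $E\subset\bZ^d$ it states that the projection
\[
f\mapsto\sum_{\xi\in E}\widehat f(\xi)\,e(\xi\cdot x),\qquad e(t)=e^{2\pi it},
\]
preserves $C(\bR^d/\bZ^d)$, or equivalently is a convolution with a measure, if and only if $E$ lies in the \emph{coset ring}, the Boolean algebra generated by the cosets of subgroups. Richardson \cite{Ri} proposed to study measures on other compact quotients $\Gamma\bs G$ in the same way, with irreducible representations of $G$ in place of frequencies. The subject was developed for nilmanifolds in \cite{Br,Ri,Pen,NR} and for solvmanifolds in \cite{Ri,Pf92,Pf94}.

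The simplest examples are torus bundles. Let $D\in\mathrm{SL}_d(\bZ)$ have positive eigenvalues, let $G=\bR\ltimes\bR^d$ with $t$ acting by $D^t$, and let $\Gamma=\bZ\ltimes\bZ^d$. The projection attached to an infinite-dimensional representation keeps, on each fibre, the frequencies lying on one orbit of the dual flow. For
\[
D=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix},\qquad
\begin{pmatrix}2&1\\1&1\end{pmatrix}
\]
a generic orbit is a line, a parabola and a branch of a hyperbola respectively. By Cohen's theorem continuity survives only in the first case. A general representation is not determined by its restriction to an abelian normal subgroup, and this is the difficulty addressed in this paper.

\subsection{Primary projections}
Throughout, $G$ is a connected, simply connected Lie group with Lie algebra $\fg$, and it is \emph{completely solvable}: it is solvable and every $\ad X$ has real eigenvalues. This includes all nilpotent groups. Let $\Gamma\subset G$ be a lattice and $M=\Gamma\bs G$. The irreducible unitary representations $\pi_\cO$ of $G$ correspond to the coadjoint orbits $\cO\subset\fg^*$, and
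\[
L^2(M)=\bigoplus_{\cO\in\Sigma}H_\cO ,
\]
where the \emph{primary summand} $H_\cO$ is a nonzero finite multiple of $\pi_\cO$. We write $P_\cO$ for the orthogonal projection onto $H_\cO$, and $P_E=\sum_{\cO\in E}P_\cO$ for $E\subset\Sigma$. An orbit is \emph{flat} if it is an affine subspace of $\fg^*$.

\subsection{Integral points of orbits}
Suppose that $G$ is nilpotent, so that $\Gamma$ gives $\fg$ a rational structure. In \S\ref{adelic} we fix a set $\Lambda\subset\fg^*_\bQ$, a finite union of cosets of a lattice, such that $\Sigma$ consists of the orbits meeting $\Lambda$. If $\log\Gamma$ is an additive group, then $\Lambda$ is its dual lattice, as in Moore's theorem \cite{Mo}. For $E\subset\Sigma$ we put
\[
\Lambda(E)=\Lambda\cap\bigcup_{\cO\in E}\cO .
\]

\subsection{The problem of idempotent measures}
The following questions go back to Brezin \cite{Br} and Richardson \cite{Ri}.

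\begin{prob}\label{prob}
\begin{enumerate}
\item Does $P_\cO$ preserve continuity exactly when $\cO$ is flat?
\item For which sets $E$ does $P_E$ preserve continuity?
\end{enumerate}
\end{prob}

For nilpotent $G$, the sufficiency of flatness and partial converses are due to Brezin and Richardson. Central idempotent measures on nilmanifolds were studied further by Penney \cite{Pen}. For groups which are not nilpotent, the negative results known to us concern dimension three. There Richardson showed that continuity can fail, and Pfeffer \cite{Pf92} deduced that a continuous function can have an unbounded projection.

\subsection{Main results in this paper}
We answer Problem \ref{prob}(1) in every dimension.

\begin{theo}\label{thm1}
Let $G$ be completely solvable and $\cO\in\Sigma$. If $\cO$ is flat, then $P_\cO$ preserves $C(M)$ and has norm one on $L^q(M)$ for $1\le q\le\infty$. If $\cO$ is not flat, there is $f\in C(M)$ with $P_\cO f\notin L^\infty(M)$.
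\end{theo}

For nilmanifolds the answer to Problem \ref{prob}(2) has the same form as for tori.

\begin{theo}\label{thm2}
Let $G$ be nilpotent and $E\subset\Sigma$. Then $P_E$ preserves $C(M)$ if and only if $\Lambda(E)$ lies in the coset ring of the abelian group $\fg^*_\bQ$.
\end{theo}

On a nilmanifold the failure in Theorem \ref{thm1} is not confined to the endpoint.

\begin{theo}\label{thm3}
Let $G$ be nilpotent of dimension $d$ and step $s$, put $c=s2^s$, and let $\cO\in\Sigma$ be non-flat.
\begin{enumerate}
\item $P_\cO$ is unbounded on $L^q(M)$ and on $L^{q/(q-1)}(M)$ for every $q\ge cd$.
\item There is a function $f$, H\"older continuous of exponent $1/c$, with $P_\cO f\notin L^\infty(M)$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor}
Let $G$ be nilpotent, and let $T$ be the orthogonal projection onto a nonzero closed invariant subspace of $H_\cO$, for instance an irreducible one. The following are equivalent: $\cO$ is flat; $T$ preserves $C(M)$; $T$ is bounded on $L^q(M)$ for all $1<q<\infty$.
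\end{coro}

\begin{rema}
We have not had access to the text of \cite{Pen} and use none of its results. We claim no priority for any part of Theorem \ref{thm2}, or of the other statements about $C(M)$ for nilpotent groups, which it may contain. To our knowledge Theorem \ref{thm1} for general completely solvable groups and Theorem \ref{thm3} are new.
\end{rema}

\begin{rema}
Theorem \ref{thm3} cannot hold for all $q\ne2$. The integer points of a parabola form a $\Lambda(4)$ set, so the projections in the second example above are bounded on $L^4$. We do not determine the exact range of $q$. In the third example the frequency sets are lacunary and the projections are bounded for all $1<q<\infty$, so Theorem \ref{thm3} needs nilpotency. Theorem \ref{thm1} fails for the universal cover of the group of plane motions, where a circle replaces the hyperbola.
\end{rema}

The proofs use three constructions. In \S\ref{I} we use Ratner's theorem to approximate an idempotent measure by its part on finitely many tori, and then remove the error by a rounding argument. Such uses of the gap between distinct idempotents are familiar from the abelian theory \cite{Co,IA}. In \S\ref{II} we use the adelic spectral decomposition to translate between Hecke operators and congruence conditions on orbits. In \S\ref{III} we construct nilpotent analogues of Weyl sums. We estimate them with the cube groups of Host and Kra \cite{HK}, following the idea of \cite[\S11]{GT} that one vertex of a cube is a function of the others.

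\section{Geometry of solvmanifolds and of orbits}
In this section we collect the geometric facts we need. Let $N$ be the nilradical of $G$ and $Z$ the centre of $N$, with Lie algebras $\fn$ and $\fz$. By theorems of Mostow and Malcev \cite[Chapters II, III]{Rag}, $M$ is compact, $\Gamma_N=\Gamma\cap N$ is a lattice in $N$, and $\log\Gamma_N$ generates an additive lattice in $\fn$. This lattice defines a rational form $\fn_\bQ$. The quotient $B=G/\Gamma N$ is a torus.

A connected subgroup $L\subset N$ is \emph{rational} if its Lie algebra $\fl$ is defined over $\bQ$. Equivalently, $\Gamma_L=\Gamma\cap L$ is a lattice in $L$. We then write $M_L=\Gamma_L\bs L$. The base point of any of these quotients is denoted by $o$.

\begin{lemm}\label{stab}
Let $G$ act linearly on a real vector space, with $\fg$ acting by real eigenvalues, and let $W$ be an affine subspace. The stabilizer of $W$ is connected. If it contains a subgroup of finite index in $\Gamma$, it is $G$.
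\end{lemm}
\begin{proof}
By adding a coordinate we may assume that $W$ is linear. The logarithm of a matrix with positive eigenvalues is a polynomial in that matrix. So if $\exp X$ preserves $W$, then so does $\exp tX$ for all $t$. Since $\exp$ is onto, the stabilizer is connected. The quotient of $G$ by a closed connected subgroup is a Euclidean space, which is compact only if it is a point.
\end{proof}

A subset of a real affine space is \emph{coarsely dense} if it meets every ball of some fixed radius.

\begin{lemm}\label{dense}
Let a connected Lie group $S$ act on $W$ by affine maps whose linear parts preserve a full flag. Then a coarsely dense orbit is all of $W$.
\end{lemm}
\begin{proof}
Let $v$ span an invariant line. By induction $S$ is transitive on $W'=W/\bR v$. As $W'$ is simply connected, the stabilizer of a point $w'\in W'$ is connected. Hence the orbit meets the line over $w'$ in an interval.

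Suppose that this interval is bounded on one side, say in the direction $v$. Any ball of $W'$ is covered by the translates of $w'$ under a compact subset of $S$, and $S$ preserves the direction $v$. So the part of the orbit over that ball is bounded in the direction $v$. The orbit then misses arbitrarily large balls, a contradiction.
\end{proof}

Put $G_{\rm rat}=\{g\in G:\Ad(g)\fn_\bQ=\fn_\bQ\}$. This group contains $\Gamma Z$.

\begin{lemm}\label{rat}
The group $G_{\rm rat}/Z$ is countable. If $g_1,\dots,g_r\in G_{\rm rat}$ have finite order in $B$, then the group $\Delta$ generated by $\Gamma Z$ and the $g_i$ is closed and contains $\Gamma Z$ with finite index.
\end{lemm}
\begin{proof}
The kernel of the action of $G$ on $\fn$ is connected, by Lemma \ref{stab} applied to a basis of $\fn$. Its Lie algebra is a nilpotent ideal because $[\fg,\fg]\subset\fn$. So the kernel is $Z$, which proves the first claim.

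Every element of $\Delta$ has a power in $\Gamma N$. Since $G$ is triangular on $\fn$ and $N$ is unipotent, the eigenvalues of $\Delta$ on $\fn$ are therefore algebraic integers. The variety of $\Delta$-invariant flags in $\fn$ is nonempty and defined over $\bQ$, so $\Delta$ is triangular over some number field $k$. Its image in $\mathrm{GL}(\fn)$ is finitely generated. After conjugation by a diagonal matrix, the generators and their inverses have integral entries. Thus $\Delta$ preserves a lattice in $\fn_\bQ\otimes k$, and hence one in $\fn_\bQ$.

It follows that $\Delta$ is the preimage of a discrete subgroup of $\mathrm{GL}(\fn)$. So $\Delta/Z$ is a discrete subgroup of $G/Z$ containing the cocompact subgroup $\Gamma Z/Z$, and the index is finite.
\end{proof}

A subset of a rational affine space $W$ is \emph{periodic} if it is a finite union of cosets, consisting of rational points, of a lattice of rank $\dim W$. These are the intersections of $W(\bQ)$ with the compact open subsets of $W(\bA_f)$, where $\bA_f$ is the ring of finite adeles.

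\begin{lemm}\label{coset}
Let $Y\ne\varnothing$ lie in the coset ring of $\bZ^d$, and let $W$ be an irreducible component of its Zariski closure. Then $W$ is a rational affine subspace. Outside finitely many proper affine subspaces of $W$, the set $Y\cap W$ agrees with a nonempty periodic set. In particular it is coarsely dense in $W$.
\end{lemm}
\begin{proof}
The complement, in a coset, of a subcoset of the same rank is a finite union of cosets. Hence $Y$ is a finite union of sets $C\setminus(C_1\cup\dots\cup C_k)$, where $C$ is a coset and the $C_i$ are cosets of smaller rank. The closure of such a set is the affine span of $C$. Thus $W$ is a maximal one among these spans, and the periodic set is the union of the cosets $C$ which span $W$. Counting points in a large ball gives the last claim.
\end{proof}

\section{Invariant operators and representation theory}
In this section we relate projections to measures and recall the orbit method, over $\bR$ and over the adeles. We write $\varrho$ for the right regular representation of $G$ on functions on $M$. Unmarked operator norms are taken on $L^2(M)$.

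\subsection{Invariant measures}\label{measures}
A $\Gamma$-invariant complex measure $\mu$ on $M$ defines an operator on $C(M)$ commuting with $G$, namely
\[
T_\mu f(\Gamma g)=\int_M f(xg)\,\mathrm d\mu(x).
\]
Every bounded operator $T$ on $C(M)$ which commutes with $G$ arises in this way, from the functional $f\mapsto Tf(o)$. By the closed graph theorem this applies to $P_E$ whenever $P_E$ preserves $C(M)$. Uniqueness of the invariant measure on $M$ gives $\int T_{|\mu|}f=\|\mu\|\int f$. By Jensen's inequality $T_\mu$ therefore has norm at most $\|\mu\|$ on every $L^q(M)$.

The elements of $L^\infty(M)$ on which $G$ acts continuously in norm are those of $C(M)$. So if $P_E$ maps $C(M)$ into $L^\infty(M)$, the closed graph theorem shows that it preserves $C(M)$.

\begin{lemm}\label{round}
In a $C^*$-algebra, let $P$ be a projection and $b$ a self-adjoint element commuting with $P$. If $\|P-b\|<1/2$, then $P$ lies in the $C^*$-algebra generated by $b$.
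\end{lemm}
\begin{proof}
Regard $P$ and $b$ as functions on their joint spectrum. Then $b$ omits the value $1/2$, and $P=\mathbf 1_{(1/2,\infty)}(b)$.
\end{proof}

\subsection{The orbit method}
We use the following facts, for which we refer to \cite{FL}. The bijection $\cO\mapsto\pi_\cO$ is compatible with automorphisms and quotients. If $\eta\in\fg^*$ vanishes on $[\fg,\fg]$, then $\pi_{\cO+\eta}=\pi_\cO\otimes e(\eta\circ\log)$. If $L$ is a connected normal subgroup, then the spectral measure of $\pi_\cO|_L$ is concentrated on the $L$-orbits contained in $\cO|_\fl$.

\begin{lemm}\label{flat}
Let $W\subset\fg^*$ be a $G$-invariant affine subspace. Then $P_W=\sum_{\cO\subset W}P_\cO$ preserves $C(M)$ and is a contraction on every $L^q(M)$.
\end{lemm}
\begin{proof}
Write $W=\ell+\fl^\perp$. Then $\fl$ is an ideal, and $\chi=e(\ell\circ\log)$ is a $G$-invariant character of $L=\exp\fl$. By the restriction rule, $P_W$ is the projection onto the $\chi$-eigenspace of $L$. By the mean ergodic theorem, $P_Wf$ is an $L^2$-limit of convex combinations of the functions $\chi(u)^{-1}\varrho(u)f$ with $u\in L$. This gives the bounds, and continuity follows from \S\ref{measures}.
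\end{proof}

For $W=\fl^\perp$ we obtain the projection $A_L$ onto the $L$-invariant functions.

Now let $L\subset N$ be rational and normal in $G$, and let $U$ be a small slice through the identity transversal to $L$. The map $(\Gamma_Lu,g)\mapsto\Gamma ug$ identifies $M_L\times U$ with an open $L$-invariant subset of $M$, on which the invariant measure is a product.

\begin{lemm}\label{fibre}
Suppose that $\cO\in\Sigma$ satisfies $\cO+\fl^\perp=\cO$. Let $P^L$ be the sum of the primary projections of $L^2(M_L)$ attached to the $L$-orbits in $\cO|_\fl$. Then $P^L\neq0$, and $P_\cO$ acts on $L^2(M_L\times U)$ as $P^L\otimes1$.
\end{lemm}
\begin{proof}
By hypothesis $\cO'|_\fl$ is disjoint from $\cO|_\fl$ for every orbit $\cO'\ne\cO$. Hence $P_\cO$ is the spectral projection of $\varrho|_L$ for the Borel set $(\cO|_\fl)/L$. On $L^2(M_L\times U)$, the representation $\varrho|_L$ is the direct integral over $g\in U$ of $L^2(M_L)$ twisted by conjugation by $g$. Our Borel set is invariant under these twists, which gives the formula. The translates of $M_L\times U$ cover $M$, so $P^L\ne0$.
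\end{proof}

\subsection{Nilpotent groups over the adeles}\label{adelic}
Let $G=N$, viewed as a unipotent group over $\bQ$. The closure of $\Gamma$ in $N(\bA_f)$ is a compact open subgroup $K=\prod_pK_p$. The group $N(\bQ)$ is dense in $N(\bA_f)$, and $M=N(\bQ)\bs N(\bA)/K$.

Let $\kappa_p:\fn^*(\bQ_p)\to\widehat{N(\bQ_p)}$ be the Kirillov map, formed with the character of $\bA/\bQ$ which extends $e$. Its fibres are the coadjoint orbits, and Kirillov's character formula holds \cite{Mo}. By a theorem of Boyarchenko and Sabitova \cite{BS}, it induces a homeomorphism from the orbit space onto the unitary dual. Thus $\kappa_p$ is continuous and open.

Moore \cite{Mo} proved that $L^2(N(\bQ)\bs N(\bA))$ is the direct sum, with multiplicity one, of the representations attached to the $N(\bQ)$-orbits in $\fn^*_\bQ$. The rational points of a real orbit form at most one such orbit. So if $\cO$ is the orbit of $\ell\in\fn_\bQ^*$, then
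\begin{equation}\label{moore}
H_\cO=\pi_\cO\otimes\bigotimes_p\kappa_p(\ell)^{K_p},
\end{equation}
and no other orbits occur. We also write $H_\ell$ for this space.

Let $X_p$ be the set of irreducible representations of $N(\bQ_p)$ with nonzero $K_p$-fixed vectors. It is the support of a projection in $C^*(N(\bQ_p))$, so it is open and quasi-compact \cite[\S3.3]{Di}. Hence there is a compact open set $\Omega_p\subset\fn^*(\bQ_p)$ with $\kappa_p(\Omega_p)=X_p$. When $\log K_p$ is a $\bZ_p$-lattice, the character formula shows that its dual lattice is such a set. This holds for almost all $p$, and we make this choice for almost all $p$. Put
\[
\Omega=\prod_p\Omega_p,\qquad\Lambda=\fn_\bQ^*\cap\Omega .
\]
By \eqref{moore} and the density of $N(\bQ)$, an orbit lies in $\Sigma$ exactly when it meets $\Lambda$. Our proofs apply to every such choice of $\Omega$. For the quotient by a rational normal subgroup $L$, one valid choice is $\Omega\cap\fl^\perp(\bA_f)$.

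Let $\cH_p$ be the algebra of compactly supported bi-$K_p$-invariant functions on $N(\bQ_p)$, and let $\cH$ be the restricted tensor product of the $\cH_p$. The Hecke algebra $\cH$ acts on $L^2(M)$ by operators $T_\mu$ with $\mu$ finitely supported. It acts irreducibly on the finite-dimensional multiplicity space in \eqref{moore}.

\section{Projections I}\label{I}
In this section $G$ is completely solvable, and we study the support of the measure attached to a projection.

\begin{prop}\label{join}
Every $\Gamma$-invariant complex measure on $M$ is an absolutely convergent sum of $\Gamma$-invariant measures
\[
\mu=\mu_0+\sum_L\mu_L .
\]
Here $\mu_0$ is the restriction of $\mu$ to $\Gamma\bs G_{\rm rat}$, the index $L$ runs over the nontrivial rational subgroups of $N$ which are normal in $G$, and $\mu_L$ is $L$-invariant.
\end{prop}
\begin{proof}
We may assume $\mu\ge0$. For $g\in G$ let $\fl(g)$ be the smallest rational ideal $\fl$ of $\fn$ such that
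\begin{equation}\label{lg}
\Ad(g^{-1})\fn_\bQ\subset\fn_\bQ+\fl .
\end{equation}
It exists because the rational ideals satisfying \eqref{lg} are closed under intersection. For $\gamma\in\Gamma$ we have $\fl(\gamma g)=\fl(g)$ and $\fl(g\gamma)=\Ad(\gamma^{-1})\fl(g)$. So the sets $M(\fl)=\{\Gamma g:\fl(g)=\fl\}$ form a countable Borel partition of $M$ which is permuted by $\Gamma$, and $M(0)=\Gamma\bs G_{\rm rat}$. If $M(\fl)$ has positive measure, then $\fl$ has a finite $\Gamma$-orbit. By Lemma \ref{stab} it is then an ideal of $\fg$. For such $\fl\neq0$ let $\mu_L$ be the restriction of $\mu$ to $M(\fl)$.

By ergodic decomposition, it remains to show that a $\Gamma_N$-invariant ergodic probability measure $\nu$ on $M(\fl)$ is $L$-invariant. Such a measure lives on one fibre of $M\to B$. Choose $x=\Gamma g\in M(\fl)$ in its support. The fibre is $xN=\Gamma_x\bs N$, where $\Gamma_x=g^{-1}\Gamma_Ng$. The measure
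\[
\widetilde\nu=\int_{\Gamma_N\bs N}\delta_{ou}\times(\nu\cdot u)\,\mathrm du
\]
on $M_N\times xN$ is invariant and ergodic under the diagonal action of $N$. By Ratner's theorem \cite{Ra}, it is the invariant measure on a closed orbit $(o,x)J$, where $J\subset N\times N$ is a closed connected subgroup containing the diagonal.

The Lie algebra of $J$ has the form $\mathfrak j=\{(X,Y):X-Y\in\mathfrak k\}$ for an ideal $\mathfrak k$ of $\fn$. It is rational with respect to $\Gamma_N\times\Gamma_x$. Hence $\mathfrak k$ is a rational ideal, and for every $Y\in\Ad(g^{-1})\fn_\bQ$ there is $X\in\fn_\bQ$ with $(X,Y)\in\mathfrak j$. Thus $\mathfrak k$ satisfies \eqref{lg}, and $\mathfrak k\supset\fl$. So $\widetilde\nu$ is invariant under $\{1\}\times L$. As $L$ is normal, $\nu$ is $L$-invariant.
\end{proof}

\begin{prop}\label{approx}
Suppose that $P_E=T_\mu$ preserves $C(M)$. There are nontrivial rational subgroups $Z_1,\dots,Z_m\subset Z$, normal in $G$, and a $\Gamma$-invariant set
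\[
F=\Gamma g_1Z\cup\dots\cup\Gamma g_rZ\subset M,\qquad g_i\in G_{\rm rat},\quad|\mu|(\Gamma g_iZ)>0,
\]
such that the projection $Q=\prod_k(1-A_{Z_k})$ has the following properties.
\begin{enumerate}
\item $\|P_EQ-T_{\mu|F}Q\|<1/4$.
\item If $\Delta$ is a closed subgroup containing $\Gamma Z$ and the $g_i$, then $P_EQ$ commutes with multiplication by the functions in $C(\Delta\bs G)$.
\end{enumerate}
\end{prop}
\begin{proof}
The set $\Gamma\bs G_{\rm rat}$ is a countable union of $Z$-orbits, and $\Gamma$ permutes those of positive mass in finite orbits. So we can choose $F$ and a finite set $\mathcal L$ of subgroups with
\[
\|\mu_0-\mu|F\|+\sum_{L\notin\mathcal L}\|\mu_L\|<1/4 .
\]
Let the $Z_k$ be the groups $L\cap Z$ for $L\in\mathcal L$. They are nontrivial since $N$ is nilpotent. For $L\in\mathcal L$ we have $T_{\mu_L}=T_{\mu_L}A_{L\cap Z}$, so $T_{\mu_L}Q=0$. The operator $Q$ is a sum of primary projections, so $\|Q\|\le1$, and (1) follows.

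The operators $T_{\mu|F}$ and $Q$ commute with $G$ and with multiplication by $C(\Delta\bs G)$. The same holds for the self-adjoint part $b$ of $T_{\mu|F}Q$. Since $P_EQ$ is a sum of primary projections, it commutes with $b$. Lemma \ref{round} now gives (2).
\end{proof}

\section{Projections II}\label{II}
In this section $G=N$ is nilpotent, and we compare Hecke projections with congruence conditions on $\Lambda$.

\subsection{From projections to cosets}
\begin{prop}\label{tocoset}
Let $\Gamma'\supset\Gamma$ be a lattice. If $P_E=T_\mu$ with $\mu$ supported on $\Gamma\bs\Gamma'Z$, then $\Lambda(E)$ lies in the coset ring.
\end{prop}
\begin{proof}
Let $K'=\prod K_p'$ be the closure of $\Gamma'$, and let $\cH'\subset\cH$ consist of the functions supported on $K'$. This algebra acts as the algebra of all $T_\nu$ with $\nu$ supported on the finite set $\Gamma\bs\Gamma'$. It is isomorphic to the $*$-algebra $\operatorname{End}_{\Gamma'}\ell^2(\Gamma\bs\Gamma')$. Let $\varepsilon_1,\dots,\varepsilon_k$ be its minimal central projections.

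For a character $\chi$ of the torus $M_Z$, let $L^2_\chi\subset L^2(M)$ be its eigenspace. On the continuous functions in $L^2_\chi$, the functional $\mu$ is a combination of evaluations at points of $\Gamma\bs\Gamma'$. After averaging over $\Gamma$, the coefficients are $\Gamma$-invariant. Therefore $P_E$ agrees on $L^2_\chi$ with an element of $\cH'$. It is a central projection in the restriction of $\cH'$ to $L^2_\chi$. So on this space $\varepsilon_iP_E$ equals either $0$ or $\varepsilon_i$. Put
\[
C_i=\{\chi:\varepsilon_iP_E\ne0\text{ on }L^2_\chi\}.
\]

We claim that $C_i$ lies in the coset ring. The finite group $D=(\Gamma'\cap Z)/\Gamma_Z$ acts by central elements of $\cH'$. Hence it acts on the range of $\varepsilon_i$ by a character $\chi_i$, and every $\chi\in C_i$ restricts to $\chi_i$. Let $c_i(x)$ be the mass at $x$ of the measure of $\varepsilon_i$. Then $c_i(oz)\chi_i(z)=c_i(o)$ for $z\in D$. Also $c_i(o)>0$, because it is the common diagonal entry of a nonzero projection on $\ell^2(\Gamma\bs\Gamma')$.

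Let $\mu_i$ be the measure of $\varepsilon_iP_E$, which is supported on $\Gamma\bs\Gamma'Z$. Given $\chi$, choose a continuous $f\in L^2_\chi$ which equals $\chi$ on $oZ=M_Z$ and vanishes on the other $Z$-orbits in $\Gamma\bs\Gamma'Z$. Then
\[
\int_{M_Z}\chi\,\mathrm d\mu_i=\varepsilon_iP_Ef(o)
=\mathbf 1_{C_i}(\chi)\sum_{z\in D}c_i(oz)\chi(z)=|D|\,c_i(o)\,\mathbf 1_{C_i}(\chi).
\]
The claim follows from Cohen's theorem for $M_Z$.

Let $S$ be the finite set of primes with $K'_p\ne K_p$. Each $\varepsilon_i$ is a pure tensor $\bigotimes_{p\in S}\varepsilon_{i,p}$. The sets
\[
U_i=\{\ell\in\Omega:\kappa_p(\ell_p)(\varepsilon_{i,p})\neq0\text{ for all }p\in S\}
\]
are open, and they cover $\Omega$ because $\sum\varepsilon_i=1$. So $\Omega$ has a partition into compact open sets $\Omega^{(i)}\subset U_i$.

Let $\ell\in\Lambda\cap\Omega^{(i)}$. By \eqref{moore}, $\varepsilon_i$ is nonzero on $H_\ell$. Since $P_E$ is $0$ or $1$ on $H_\ell$, it is $1$ exactly when the central character $\ell|_\fz$ lies in $C_i$. Thus
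\[
\Lambda(E)=\bigcup_i\{\ell\in\Lambda\cap\Omega^{(i)}:\ell|_\fz\in C_i\},
\]
and this set lies in the coset ring.
\end{proof}

\subsection{From cosets to projections}
\begin{prop}\label{fromcoset}
Let $W\subset\fn^*$ be an $N$-invariant rational affine subspace and let $E\subset\Sigma$. Suppose that $\Lambda(E)\cap W$ agrees with a periodic set $\Pi\subset W$ outside finitely many proper affine subspaces of $W$. Then $\Pi=\Lambda(E')$ for some $E'\subset\Sigma$, and $P_{E'}$ preserves $C(M)$.
\end{prop}
\begin{proof}
A nonempty periodic set is Zariski dense in $W$. Applying this to $\Pi\setminus\Lambda$, we get $\Pi\subset\Lambda$. Put $\Omega_{W,p}=\Omega_p\cap W(\bQ_p)$ and $\Omega_W=\prod_p\Omega_{W,p}$. The closure $\overline\Pi$ is open and closed in $\Omega_W$.

No element of $N(\bA_f)$ moves a point of $\overline\Pi$ into $\Omega_W\setminus\overline\Pi$. Otherwise, by density, $\gamma\overline\Pi\cap(\Omega_W\setminus\overline\Pi)$ would be nonempty for some $\gamma\in N(\bQ)$. This open set would contain a rational point $\ell$ such that both $\ell$ and $\gamma^{-1}\ell$ avoid the exceptional subspaces. Then $\gamma^{-1}\ell\in\Lambda(E)$ and $\ell\in\Lambda\setminus\Lambda(E)$, which is impossible.

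Membership in $\overline\Pi$ depends only on a finite set $S$ of primes. For $p\in S$, call two points of $\Omega_{W,p}$ equivalent if the slices of $\overline\Pi$ over them coincide. There are finitely many classes, and they are open. By the last paragraph, points in the same $N(\bQ_p)$-orbit are equivalent. The set $\overline\Pi$ is a disjoint union of products of classes over $p\in S$, with no condition at the other primes.

Fix $p\in S$ and a class $V$. The set $Y_p=\kappa_p(\Omega_{W,p})=X_p\cap\kappa_p(W(\bQ_p))$ is closed in $X_p$. The images of the classes partition $Y_p$ into relatively open sets. The closure of $\cH_p$ in $C^*(N(\bQ_p))$ is a unital corner with spectrum $X_p$, and we consider its quotient with spectrum $Y_p$. By the Dauns--Hofmann theorem \cite[\S\S4.1, 4.4]{Ped}, the indicator function of $\kappa_p(V)$ is given by a central projection of this quotient.

The group $N(\bQ_p)$ is an increasing union of compact open subgroups. So $\cH_p$ is an increasing union of finite-dimensional $*$-algebras. By Lemma \ref{round}, our central projection is the image of some $h_V\in\cH_p$.

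Summing tensor products of the elements $h_V$, we obtain $h\in\cH$ which acts on $H_\ell$ by the scalar $\mathbf 1_\Pi(\ell)$ for every $\ell\in\Lambda\cap W$. Then $hP_W=P_{E'}$ with $\Lambda(E')=\Pi$. This operator preserves $C(M)$ by Lemma \ref{flat}.
\end{proof}

\section{Projections III}\label{III}
In this section $G=N$ is nilpotent of step $s$, and $\cO\in\Sigma$ is a non-flat orbit which spans $\fn^*$. We construct small functions with large projections.

\subsection{A transversal character}
Fix $\ell\in\cO$. The orbit $\cO$ is the set of real points of a closed orbit defined over $\bQ$. So the translations preserving it form an $N$-invariant rational subspace, which we write as $\fa^\perp$ for a rational ideal $\fa$. Put $A=\exp\fa$, and let $P^A$ be the projection on $L^2(M_A)$ given by Lemma \ref{fibre}.

Put $\fa_0=\fa$ and $\fa_{k+1}=[\fn,\fa_k]$. The Jacobi identity gives
\begin{equation}\label{bracket}
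[\fa_k,\fa_l]\subset\fa_{k+l+1}.
\end{equation}
Since $\cO$ is not flat, $\cO|_\fa$ is not a point, and $\fa$ is not central. So the largest $j$ with $\fa_j\ne0$ satisfies $1\le j\le s-1$. The ideal $\fa_j$ is central, and $\ell$ is nonzero on it because $\cO$ spans $\fn^*$. Hence there are $\gamma_i=\exp Y_i\in\Gamma$ such that the form
\[
\xi(X)=\ell([Y_1,[Y_2,\dots,[Y_j,X]]]),\qquad X\in\fa,
\]
is nonzero. It vanishes on $\fa_1$, so it is $N$-invariant. We have
\begin{equation}\label{disjoint}
(\cO|_\fa+k\xi)\cap\cO|_\fa=\varnothing\qquad(k\in\bZ,\ k\neq0).
\end{equation}
Indeed, both sets are $N$-orbits. If they met, every extension of $k\xi$ to $\fn$ would preserve $\cO$ and would lie in $\fa^\perp$.

The range of $P^A$ is a nonzero closed invariant subspace, so it contains a smooth function $\varphi$ with $\varphi(o)=1$. The group $\exp\fa_j$ acts on $\varphi$ by $e(\ell\circ\log)$.

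For $n\in\bZ^j$ put $\gamma(n)=\gamma_1^{n_1}\cdots\gamma_j^{n_j}$, and let $\alpha_n$ be the automorphism of $M_A$ induced by $u\mapsto\gamma(n)u\gamma(n)^{-1}$. Let $I=\{1,\dots,j\}$. For $\omega\subset I$, let $n_\omega$ be obtained from $n$ by replacing the coordinates outside $\omega$ by zero.

\subsection{Cubes}
\begin{lemm}\label{cube}
The formula $\tau(\Gamma_A\exp X)=\xi(X)$ defines a map $\tau:M_A\to\bR/\bZ$. There is a smooth function $\Psi$ on $M_A^{2^j-1}$ such that
\[
\varphi(\alpha_nx)=e(n_1\cdots n_j\,\tau(x))\,\Psi\big((\alpha_{n_\omega}x)_{\omega\ne I}\big)
\]
for all $x\in M_A$ and $n\in\bZ^j$.
\end{lemm}
\begin{proof}
Index the coordinates of $\fa^{2^j}$ by the subsets $\omega\subset I$. For $S\subset I$ and $X\in\fa$, let $X^S$ have coordinate $X$ if $\omega\supset S$ and $0$ otherwise. Let $\mathfrak c$ be spanned by the $X^S$ with $S\ne I$ and $X\in\fa_{|S|}$. We have $[X^S,Y^T]=[X,Y]^{S\cup T}$. By \eqref{bracket} this lies in $\mathfrak c$, and it is zero when $S\cup T=I$. So $C=\exp\mathfrak c$ is a rational subgroup of $A^{2^j}$. By M\"obius inversion, forgetting the coordinate $I$ is injective on $\mathfrak c$.

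We claim that if $u\in C$ has $u_\omega\in\Gamma_A$ for all $\omega\neq I$, then $u_I\in\Gamma_A$. Take $S\ne I$ of least cardinality with $u_S\ne1$. M\"obius inversion shows that $X=\log u_S$ lies in $\fa_{|S|}$. Multiplication by $\exp(-X^S)\in C\cap\Gamma_A^{2^j}$ makes the coordinate $S$ trivial and changes only coordinates $\omega\supset S$. Repeating this step, we make all coordinates $\omega\ne I$ trivial, and so reach the identity. This proves the claim.

Consequently the compact manifold $(C\cap\Gamma_A^{2^j})\bs C$ embeds in $M_A^{2^j-1}$. Let $\Psi$ be a smooth extension of the function $u\mapsto\varphi(\Gamma_Au_I)$.

Put $D_i=e^{n_i\ad Y_i}-1$, and let $D_S$ be the product of the $D_i$ with $i\in S$, in increasing order. For $X\in\fa$ we have $D_SX\in\fa_{|S|}$ and
\[
\Ad(\gamma(n_\omega))X=\sum_{S\subset\omega}D_SX,\qquad
D_IX=n_1\cdots n_j\,[Y_1,\dots,[Y_j,X]].
\]
So the element $u=\exp\sum_{S\ne I}(D_SX)^S$ of $C$ satisfies
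\[
u_\omega=\exp\big(\Ad(\gamma(n_\omega))X\big)\quad(\omega\ne I),\qquad
u_I\exp(D_IX)=\exp\big(\Ad(\gamma(n))X\big).
\]
This gives the stated identity with $\xi(X)$ in place of $\tau(x)$.

Finally take $\exp X\in\Gamma_A$ and $n=(1,\dots,1)$. The claim gives $\exp(D_IX)\in\Gamma_A$, so $\xi(X)\in\bZ$. Since $\xi\circ\log$ is a homomorphism on $A$, the map $\tau$ is well defined.
\end{proof}

\subsection{Weyl sums}
Implied constants below may depend on everything except the integer $R\geq1$.

\begin{prop}\label{weyl}
There are Lipschitz functions $F_R$ on $M_A$ such that
\[
\|F_R\|_\infty\ll R^{-1/2^j},\qquad\operatorname{Lip}F_R\ll R^{j+1},\qquad
\|P^AF_R\|_q\gg R^{-j\dim\fa/q}\quad(1\le q\le\infty).
\]
\end{prop}
\begin{proof}
Let $\mathbb E$ denote averaging over $\{1,\dots,R\}^j$, and put $\Phi=\mathbb E_n\,\varphi\circ\alpha_n$. Since $\cO|_\fa$ is $\Gamma$-invariant, $\Phi$ lies in the range of $P^A$. We have $\Phi(o)=1$ and $\|\Phi\|_\infty\ll1$. The map $\Ad(\gamma(n))|_\fa$ is a polynomial in $n$ of degree at most $j$, so $\operatorname{Lip}\Phi\ll R^j$. Hence $|\Phi|\ge1/2$ on a ball of radius $\gg R^{-j}$, and
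\begin{equation}\label{peak}
\|\Phi\|_q\gg R^{-j\dim\fa/q}.
\end{equation}

Embed $M_A$ in a torus, extend $\Psi$ smoothly, and expand it in a Fourier series. This writes $\Psi$ as a linear combination, with absolutely summable coefficients, of tensor products of functions bounded by $1$. For $\omega\ne I$, the point $\alpha_{n_\omega}x$ is independent of at least one $n_i$. If $|b_i|\le1$ and $b_i(n)$ is independent of $n_i$, then $j$ applications of the Cauchy--Schwarz inequality give
\[
\Big|\mathbb E_n\,e(tn_1\cdots n_j)\prod_ib_i(n)\Big|^{2^j}\le
\beta(t):=\mathbb E_{n}\mathbb E_{n'}\,e\Big(t\prod_i(n_i-n_i')\Big).
\]
Lemma \ref{cube} therefore yields
\begin{equation}\label{minor}
|\Phi(x)|\ll\beta(\tau(x))^{1/2^j}\qquad(x\in M_A).
\end{equation}

The function $\beta$ is nonnegative, and $\operatorname{Lip}\beta\ll R^j$. Its integral is the probability that $n_i=n_i'$ for some $i$, which is at most $j/R$. Put
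\[
w=\max\Big(0,\,1-\frac{R\beta}{2j}\Big),\qquad F_R=\Phi\cdot(w\circ\tau).
\]
Then $\int w\ge1/2$ and $\operatorname{Lip}w\ll R^{j+1}$, and $\beta\le2j/R$ on the support of $w$. With \eqref{minor} this gives the first two bounds.

By \eqref{disjoint}, $P^A$ annihilates $\Phi\cdot e(k\tau)$ for every integer $k\ne0$. Expanding $w$ in its Fourier series, we get $P^AF_R=(\int w)\,\Phi$. The last bound now follows from \eqref{peak}.
\end{proof}

\section{Proof of main results}
In this section we combine the results of \S\S\ref{I}--\ref{III}.

\subsection{Proof of Theorem \ref{thm1}}
The flat case is Lemma \ref{flat}. By \S\ref{measures}, it remains to show that $\cO$ is flat if $P=P_\cO=T_\mu$ preserves $C(M)$.

We use induction on $\dim G$. If a nontrivial rational subgroup $L\subset N$, normal in $G$, acts trivially on $H_\cO$, we pass to $G/L$. So assume that there is no such subgroup. Since $\pi_\cO$ is irreducible, we then have $PA_L=0$ for every nontrivial rational $L$ which is normal in $G$. In particular $PQ=P$ in Proposition \ref{approx}.

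\emph{Step 1: characters of $B$.} Let $\eta$ be a character of $B$, acting by multiplication. It commutes with $Q$, and $\eta T_\nu\eta^{-1}=T_{\bar\eta\nu}$. If $|\eta(g_i)-1|\,\|\mu\|<1/2$ for all $i$, then Proposition \ref{approx}(1) gives
\[
\|\eta P\eta^{-1}-P\|<1 .
\]
Both operators are primary projections, so they are equal. Finitely many translates of this set of characters cover $\widehat B$. Hence the characters commuting with $P$ form a subgroup $\widehat B_0$ of finite index.

For $\eta\in\widehat B_0$ we have $\bar\eta\mu=\mu$, so $\eta(g_i)=1$. Thus the $g_i$ have finite order in $B$. By Lemma \ref{rat} and Proposition \ref{approx}(2), $P$ commutes with $C(\Delta\bs G)$ for a closed subgroup $\Delta$ containing $\Gamma Z$ with finite index.

\emph{Step 2: descent to $Z$.} We shall use the following observation. Let $\fl'\subset\fl$ be ideals of $\fg$ with $\cO+\fl^\perp=\cO$. Suppose that $\cO|_\fl$ contains $\lambda+Y$, where $Y$ is a lattice in $(\fl/\fl')^*$. Then $\cO+\fl'^\perp=\cO$.

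Indeed, $\cO|_\fl$ meets $W=\lambda+(\fl/\fl')^*$ in an orbit of the stabilizer of $\lambda|_{\fl'}$. This stabilizer is connected by Lemma \ref{stab}, and it preserves a full flag by complete solvability. So $W\subset\cO|_\fl$ by Lemma \ref{dense}, and translating by $G$ proves the observation.

The differentials of the elements of $\widehat B_0$ give a lattice in $\fn^\perp$ which preserves $\cO$. Hence $\cO+\fn^\perp=\cO$.

Suppose now that $\cO+\fl^\perp=\cO$ for a rational ideal $\fl$ of $\fg$ with $\fz\subsetneq\fl\subset\fn$. Put $\fl'=[\fl,\fl]+\fz$, which is a smaller rational ideal. The group $\Delta\cap L$ contains $\Gamma_LZ$ with finite index. So the characters of $L$ which are trivial on $\Delta\cap L$ and on $\exp\fl'$ correspond to a lattice $Y\subset(\fl/\fl')^*$.

Each of these characters is a continuous function on the compact set $\Delta\bs\Delta L$. It therefore extends to a function $w\in C(\Delta\bs G)$. By Lemma \ref{fibre}, $P^L$ commutes with $w(\cdot,g)$ for almost every $g\in U$, and by continuity also for $g=1$. Thus the nonempty set of $L$-orbits occurring in the range of $P^L$ is stable under translation by $Y$. The observation gives $\cO+\fl'^\perp=\cO$. After finitely many steps we obtain
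\[
\cO+\fz^\perp=\cO .
\]

\emph{Step 3: the torus $M_Z$.} By Lemma \ref{fibre}, $P^Z$ preserves $C(M_Z)$. Its set of frequencies $Y$ is a nonempty $\Gamma$-invariant subset of $\cO|_\fz$, and it lies in the coset ring by Cohen's theorem. Let $W$ be a component of the Zariski closure of $Y$. By Lemma \ref{coset}, $W$ is an affine subspace in which $Y\cap W$ is coarsely dense. A subgroup of finite index in $\Gamma$ preserves $W$, so $G$ preserves $W$ by Lemma \ref{stab}. Lemma \ref{dense} gives $\cO|_\fz=W$. By Step 2, $\cO$ is the preimage of $W$ in $\fg^*$, so it is flat. \qed

\subsection{Proof of Theorem \ref{thm2}}
Suppose that $P_E$ preserves $C(M)$. We use induction on $\dim N$ and apply Proposition \ref{approx}. If $g\in G_{\rm rat}$, then $\ad(\log g)=\log\Ad(g)$ is rational, so $g\in N(\bQ)Z$. We may therefore take $g_i\in N(\bQ)$. The group $\Gamma'$ generated by $\Gamma$ and the $g_i$ is then a lattice.

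Write $P_EQ=P_{E_0}=T_\nu$. This operator commutes with $C(\Gamma'Z\bs N)$, so $w\nu=w(o)\nu$ for every $w$ in that algebra. Hence $\nu$ is supported on $\Gamma\bs\Gamma'Z$. By Proposition \ref{tocoset}, $\Lambda(E_0)$ lies in the coset ring.

For $k=1,\dots,m$ write $P_EA_{Z_k}=P_{E_k}$. This projection preserves continuity on the smaller nilmanifold $M/Z_k$. By induction $\Lambda(E_k)$ lies in the coset ring. Since $E=E_0\cup E_1\cup\dots\cup E_m$, so does $\Lambda(E)$.

Conversely, suppose that $\Lambda(E)$ lies in the coset ring. We use Noetherian induction on its Zariski closure, the empty case being trivial. The set $\Lambda$ is contained in a lattice, so Lemma \ref{coset} applies. Take a component $W$ and the periodic set $\Pi$ given by that lemma.

The stabilizer of $\Omega$ in $N(\bA_f)$ is open. So a subgroup of finite index in $\Gamma$ preserves $\Lambda(E)$, and a further one preserves $W$. By Lemma \ref{stab}, $W$ is $N$-invariant. Let $E'$ be given by Proposition \ref{fromcoset}, and let $E''$ be the symmetric difference of $E$ and $E'$.

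The set $\Lambda(E'')$ lies in the union of the other components and finitely many proper affine subspaces of $W$. By induction $P_{E''}$ preserves $C(M)$. Hence so does
\[
P_E=P_{E'}+P_{E''}-2P_{E'}P_{E''}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm3} and Corollary \ref{cor}}
The annihilator of $\cO$ in $\fn$ is a rational ideal which acts trivially on $H_\cO$. Counterexamples on the quotient nilmanifold lift to $M$, and the dimension and step do not increase in the quotient. So we may assume that $\cO$ spans $\fn^*$ and use \S\ref{III}.

If $P_\cO$ is bounded on $L^q(M)$, then $P^A$ is bounded on $L^q(M_A)$ by Lemma \ref{fibre}. Proposition \ref{weyl} then gives $R^{-j\dim\fa/q}\ll R^{-1/2^j}$ for all $R$. Hence
\[
q\le j2^j\dim\fa<cd .
\]
Since $P_\cO$ is self-adjoint, (1) follows.

Let $\theta=1/c$, and suppose that $P_\cO$ maps $C^\theta(M)$ into $L^\infty(M)$. By the closed graph theorem it does so boundedly. Apply this to the product of $F_R$ with a fixed smooth bump function on $U$. Lemma \ref{fibre} and Proposition \ref{weyl} give
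\[
1\ll\|P^AF_R\|_\infty\ll\|F_R\|_{C^\theta}\ll R^{-(1-\theta)/2^j+(j+1)\theta}\le R^{-2^{-j}+(j+2)\theta}.
\]
But $s\geq2$ and $(j+2)\theta\le(s+1)/(s2^s)<2^{1-s}\le2^{-j}$. This contradiction proves (2).

Finally, let $T$ be as in Corollary \ref{cor}. By \eqref{moore} and Burnside's theorem, $\cH$ restricts onto the full matrix algebra of operators on $H_\cO$ which commute with $N$. Hence
\[
T=hP_\cO,\qquad P_\cO=\sum_ih_iTh_i'
\]
for suitable $h,h_i,h_i'\in\cH$. Hecke operators preserve $C(M)$ and are bounded on every $L^q(M)$. So $T$ and $P_\cO$ have the same boundedness properties, and the corollary follows from Theorems \ref{thm1} and \ref{thm3}. \qed

\end{document}
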